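\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\px}{\langle x\rangle}
\newcommand{\py}{\langle y\rangle}
\newcommand{\pxi}{\langle\xi\rangle}
\newcommand{\pd}{\langle D\rangle}
\newcommand{\der}{\partial_\xi^\alpha\partial_x^\beta}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title[A single conjugation for $p$-evolution equations]
{Weighted estimates for $p$-evolution equations\\ by a single conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the $p$-evolution equations of Ascanelli and
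Cappiello are well posed in $\cS$ and $\cS'$. It uses one conjugation for
every $p$ and no sharp G{\aa}rding inequality. Their weighted energy estimate,
stated without loss of derivatives for all indices, is false in that
generality. We prove it in the range where it is valid, up to the endpoints,
and obtain for all indices an estimate whose loss is arbitrarily close to the
optimal one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Pu(t,x)=f(t,x), & (t,x)\in[0,T]\times\R,\\
u(0,x)=g(x), & x\in\R,
\end{cases}
\end{equation}
for the $p$-evolution operator
\begin{equation}\label{op}
P=D_t+a_p(t,D_x)+\sum_{j=0}^{p-1}a_j(t,x,D_x),\qquad D=-i\partial .
\end{equation}
Here $p\ge2$ is an integer and $a_j$ is a symbol of order $j$. The symbol
$a_p$ is real, while the others may be complex.

Ichinose \cite{I} showed, for $p=2$, that well posedness in $H^\infty$
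restricts the behavior of $\Im a_{p-1}$ as $|x|\to\infty$. Sufficient decay
conditions are due to Kajitani and Baba \cite{KB} and Doi \cite{D1,D2} for
$p=2$, to Cicognani and Colombini \cite{CC} for $p=3$, and to Ascanelli, Boiti
and Zanghirati \cite{ABZ} for general $p$; see \cite{AB} for
pseudo-differential coefficients and \cite{AAC,Ch} for related smoothing
estimates.

Ascanelli and Cappiello \cite{AC} studied the decay of the solution as well,
in the following setting. Write $\px=(1+x^2)^{1/2}$. The class $SG^{m_1,m_2}$
consists of the symbols $a\in C^\infty(\R^2)$ such that
\[
|\der a(x,\xi)|\le C_{\alpha\beta}\pxi^{m_1-\alpha}\px^{m_2-\beta},
\qquad \alpha,\beta\ge0,
\]
and $H_{s_1,s_2}\subset\cS'=\cS'(\R)$ is the Hilbert space with norm
$\|u\|_{s_1,s_2}=\|\px^{s_2}\pd^{s_1}u\|_{L^2}$. Their assumptions, which are
also ours, are that for some $C_p>0$ and $R\ge1$
\begin{align}
&a_p\in C([0,T];SG^{p,0}),\label{H1}\\
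&|\partial_\xi a_p(t,\xi)|\ge C_p|\xi|^{p-1},\qquad t\in[0,T],\ |\xi|\ge R,
\label{H2}\\
&a_j\in C([0,T];SG^{j,-j/(p-1)}),\qquad 0\le j\le p-1.\label{H3}
\end{align}
Their main result \cite[Theorem 1.2]{AC} asserts that \eqref{CP} is well posed
in $\cS$ and $\cS'$, and that for some $\sigma>0$ and all $s_1,s_2\in\R$ the
solution satisfies
\begin{equation}\label{EAC}
\|u(t)\|^2_{s_1,s_2-\sigma}\le C\Big(\|g\|^2_{s_1,s_2}
+\int_0^t\|f(\tau)\|^2_{s_1,s_2}\,d\tau\Big),\qquad t\in[0,T].
\end{equation}

The second assertion needs a correction: \emph{\eqref{EAC} does not hold for
all $s_2$}. Indeed, $P=D_t+D_x^2$ satisfies \eqref{H1}--\eqref{H3}. If
$0\ne\phi\in\cS$ and $v=e^{-itD_x^2}\phi$, then
\[
u_n(t,x)=e^{i(nx-n^2t)}v(t,x-2nt)
\]
solves $Pu_n=0$. For any $\sigma$ the norm $\|u_n(0)\|_{0,\sigma+1}$ is
independent of $n$, whereas $\|u_n(T)\|_{0,1}\to\infty$. This contradicts
\eqref{EAC} with $(s_1,s_2)=(0,\sigma+1)$.

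We therefore prove the well posedness as stated in \cite{AC}, together with a
corrected estimate. By \eqref{H2} and \eqref{H3} there is $M_0\ge0$ such that
\begin{equation}\label{M0}
\Im a_{p-1}(t,x,\xi)\le M_0\,|\partial_\xi a_p(t,\xi)|\,\px^{-1},
\qquad t\in[0,T],\ x\in\R,\ |\xi|\ge R.
\end{equation}
With the notation $r_+=\max\{r,0\}$, our result reads as follows.

\begin{Th}\label{main}
Under \eqref{H1}--\eqref{H3}, the problem \eqref{CP} is well posed in $\cS$
and in $\cS'$. Moreover, let $M>M_0$, $s_1,s_2\in\R$, $\sigma\ge0$, and set
\begin{equation}\label{delta}
\delta=(p-1)\big[(M-s_2)_++(M+s_2-\sigma)_+\big].
\end{equation}
For $f\in C([0,T];H_{s_1,s_2})$ and $g\in H_{s_1,s_2}$ there is exactly one
solution $u\in C([0,T];\cS')$. It belongs to
$C([0,T];H_{s_1-\delta,s_2-\sigma})$, and
\begin{equation}\label{E}
\|u(t)\|^2_{s_1-\delta,s_2-\sigma}\le C\Big(\|g\|^2_{s_1,s_2}
+\int_0^t\|f(\tau)\|^2_{s_1,s_2}\,d\tau\Big),\qquad t\in[0,T],
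\end{equation}
with $C$ independent of $f,g,t$. In particular, if $M\le s_2\le\sigma-M$, no
derivative is lost and \eqref{EAC} holds for every $s_1\in\R$.
\end{Th}

\begin{Rem}
The theorem gives \eqref{EAC} whenever $M_0<s_2<\sigma-M_0$. Apart from the
endpoints, which we do not decide, nothing more is true for this class: for
every $p$ and $M_0$, Proposition \ref{sharp} exhibits an operator for which
\eqref{EAC} fails if $s_2<M_0$ or $s_2>\sigma-M_0$. The choice $s_2=M$,
$\sigma=2M$ gives the loss of decay computed in \cite{AC}. The choice
$\sigma=0$ gives a loss of derivatives only.

The gap in \cite{AC} is in the final passage from $L^2$ to $H_{s_1,s_2}$.
Conjugating $ia_p$ by $\px^{s_2}$ produces the real term
$-s_2x\px^{-2}\partial_\xi a_p$. It has the same order as $a_{p-1}$, and a
transformation chosen independently of $s_2$ cannot absorb it for all $s_2$.
The exchange of decay for regularity is familiar for dispersive equations; see
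\cite{NP}, and \cite{CM} for $p$-evolution equations in Gelfand--Shilov spaces.
\end{Rem}

\begin{Rem}
The argument of \cite{AC} treats the orders $p-1,\dots,1$ in turn. Each order
requires a conjugation, its exact inversion for large values of a parameter,
and the sharp G{\aa}rding inequality with an expansion of its remainder. The
recent paper \cite{AAC} also proceeds order by order, under different
assumptions on the coefficients. We avoid this iteration by measuring orders
with
\begin{equation}\label{rho}
\rho(x,\xi)=\max\big\{1,\ \pxi\px^{-1/(p-1)}\big\}
\end{equation}
instead of $\pxi$. By \eqref{H3}, $a_j$ has order $j$ with respect to $\rho$.
One conjugation makes the symmetric part of the operator \emph{elliptic} of
order $p-1$ with respect to $\rho$. The ordinary G{\aa}rding inequality then
absorbs all the other terms at once. The only pseudo-differential result we
quote is the basic SG calculus.
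\end{Rem}

\begin{Rem}
The other ingredients come from earlier work. The exponent
$M\omega(\xi)\int_0^x\langle z\rangle^{-1}dz$, with $\omega$ the sign of
$\partial_\xi a_p$, is that of the first conjugation in \cite{AC}. Its
truncation at $|x|\sim\pxi^{p-1}$ goes back to \cite{KB,CC,ABZ}, and
\eqref{w} below contains a variant of it without a cutoff function. Adding a
weak norm to the energy, so that a parametrix can replace an inverse, is a
device of Doi's method \cite{D1,D2}. The approximate square root in Lemma
\ref{garding} and the existence proof by duality are classical; cf.\
\cite[Sections 18.1 and 23.1]{Ho}.
\end{Rem}

\section{Preliminaries}

We first recall the calculus and prove the lower bound that we need. Then we
define the change of variable. The norm and the scalar product of $L^2(\R)$
are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$.

\subsection{SG-pseudo-differential operators}

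We use the following standard facts \cite{Co,NR}. The norms
$\|\cdot\|_{s_1,s_2}$ define the topology of $\cS=\bigcap H_{s_1,s_2}$, and
$\cS'=\bigcup H_{s_1,s_2}$. The space $H_{s_1,s_2}$ contains $\cS$ as a dense
subspace, has dual $H_{-s_1,-s_2}$, and embeds compactly in $H_{s_1-1,s_2-1}$.

Set $h=\px^{-1}\pxi^{-1}$. By a \emph{weight} we mean a positive function $m$
on $\R^2$ with $m^{\pm1}\le Ch^{-N}$ for some $C,N$. Let $S(m)$ be the space
of smooth functions $a$ such that
\[
|\der a|\le C_{\alpha\beta}\,m\,\pxi^{-\alpha}\px^{-\beta},
\qquad\alpha,\beta\ge0,
\]
and let $\Psi(m)$ be the space of the corresponding operators
\[
a(x,D)u(x)=\frac1{2\pi}\int e^{ix\xi}a(x,\xi)\hat u(\xi)\,d\xi .
\]
They act continuously on $\cS$ and on $\cS'$. We write $\Re Q=(Q+Q^*)/2$,
where $Q^*$ is the formal adjoint of $Q$.

\begin{Prop}\label{calculus}
Operators in $\Psi(1)$ are bounded on $L^2$. If $a\in S(m)$ and $b\in S(m')$,
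then $a(x,D)b(x,D)=c(x,D)$ and $a(x,D)^*=a^*(x,D)$, where for every $n\ge0$
\[
c-\sum_{k<n}\frac{\partial_\xi^ka\,D_x^kb}{k!}\in S(mm'h^n),\qquad
a^*-\sum_{k<n}\frac{\partial_\xi^kD_x^k\bar a}{k!}\in S(mh^n).
\]
The operator norm and each seminorm of the remainders are bounded in terms of
finitely many seminorms of the given symbols.
\end{Prop}

\begin{proof}
For weights of the form $\pxi^{m_1}\px^{m_2}$ this is the basic SG calculus
\cite{Co,NR}. In general $a,b\in S(h^{-N})=SG^{N,N}$ for some $N$. The
remainders after $n'$ terms then lie in $S(h^{n'-2N})$, which is contained in
the required classes when $n'$ is large. The terms with $n\le k<n'$ lie in
those classes by the Leibniz rule.
\end{proof}

In particular $[a(x,D),b(x,D)]\in\Psi(mm'h)$, and an operator with symbol in
$SG^{m_1,m_2}$ is bounded from $H_{s_1,s_2}$ to $H_{s_1-m_1,s_2-m_2}$. The
last sentence of the proposition makes all our bounds uniform in $t\in[0,T]$.

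The weight \eqref{rho} satisfies
\begin{equation}\label{incl}
h\le\rho^{-1}\le1,\qquad
SG^{j,-1}\subset SG^{j,-j/(p-1)}\subset S(\rho^j)\quad(0\le j\le p-1).
\end{equation}
Each step of the calculus thus gains a factor $\rho^{-1}$, and the usual proof
of G{\aa}rding's inequality applies.

\begin{Lemma}\label{garding}
Let $\ell\ge1$ be an integer, and let $q\in S(\rho^\ell)$ be real with
$q\ge c\rho^\ell-C$ for some $c>0$. If $Q$ is an SG operator with
$\Re Q-q(x,D)\in\Psi(\rho^{\ell-1})$, then
\[
\Re(Qv,v)\ge-C'\|v\|^2,\qquad v\in\cS .
\]
\end{Lemma}

\begin{proof}
Constants belong to $S(\rho^{\ell-1})$, so we may assume $q\ge c\rho^\ell$.
Then $q^{\pm1/2}\in S(\rho^{\pm\ell/2})$. For $k\ge1$ we construct $B_k$, with
symbol $q^{1/2}$ modulo $S(\rho^{\ell/2-1})$, such that
\[
\Re Q-B_k^*B_k=r_k(x,D)\in\Psi(\rho^{\ell-k}).
\]
Take $B_1=q^{1/2}(x,D)$ and $B_{k+1}=B_k+\frac12(q^{-1/2}r_k)(x,D)$. By
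Proposition \ref{calculus}, the symbol of $B_{k+1}^*B_{k+1}-B_k^*B_k$ is
$\Re r_k$ modulo $S(\rho^{\ell-k-1})$. Also $\Im r_k\in S(\rho^{\ell-k-1})$,
because $r_k^*=r_k$. Hence $r_{k+1}\in S(\rho^{\ell-k-1})$. For $k=\ell$ we
obtain $\Re(Qv,v)=\|B_\ell v\|^2+(r_\ell(x,D)v,v)$, and $r_\ell(x,D)$ is
bounded on $L^2$.
\end{proof}

\subsection{The change of variable}

Fix $M,s_1,s_2,\sigma,\delta$ as in Theorem \ref{main}, and put
$\kappa=(p-1)(M-s_2)_+$. By \eqref{H2}, the sign of $\partial_\xi a_p$ is
constant on each of the two sets $[0,T]\times\{\pm\xi\ge R\}$. Choose
$\omega\in C^\infty(\R;[-1,1])$ equal to this sign for $|\xi|\ge R$, and
define
\begin{equation}\label{w}
y=\frac{x}{\pxi^{p-1}},\qquad
\theta=\int_y^x\frac{dz}{\langle z\rangle},\qquad
w=\pxi^{s_1-\kappa}\,\py^{s_2}\,e^{-M\omega(\xi)\theta}.
\end{equation}
We use $\py^{s_2}$ rather than $\px^{s_2}$ because its logarithmic
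$x$-derivative stays bounded after multiplication by $\partial_\xi a_p$.

\begin{Lemma}\label{lemmaw}
We have $w^{\pm1}\in S(w^{\pm1})$, and
\begin{gather}
\big|\partial_x\log w+M\omega(\xi)\px^{-1}\big|\le(M+|s_2|)\pxi^{1-p},
\label{wder}\\
2^{-M}\pxi^{s_1-\delta}\px^{s_2-\sigma}\le w\le2^M\pxi^{s_1}\px^{s_2}.
\label{wsize}
\end{gather}
\end{Lemma}

\begin{proof}
Inequality \eqref{wder} follows from
\[
\partial_x\log w=-M\omega\px^{-1}
+\pxi^{1-p}\big(M\omega\py^{-1}+s_2y\py^{-2}\big).
\]
Next, the ratio $\mu=\px/\py$ satisfies
\begin{equation}\label{mu}
1\le\mu\le\min\{\px,\pxi^{p-1}\},\qquad
e^{|\theta|}=\frac{|x|+\px}{|y|+\py}\le2\mu .
\end{equation}
Hence $w\,\pxi^{\kappa-s_1}\px^{-s_2}$ lies between $2^{-M}\mu^{-M-s_2}$ and
$2^M\mu^{M-s_2}$. This proves \eqref{wsize}, since
\[
\mu^{M-s_2}\le\pxi^\kappa,\qquad
\mu^{M+s_2}=\mu^\sigma\mu^{M+s_2-\sigma}\le\px^\sigma\pxi^{\delta-\kappa}.
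\]

For the symbol estimates it suffices to show that $\lambda=\log w$ satisfies
\begin{equation}\label{log}
|\der\lambda|\le C_{\alpha\beta}\pxi^{-\alpha}\px^{-\beta},
\qquad\alpha+\beta\ge1.
\end{equation}
By \eqref{mu}, $y\in SG^{1-p,1}\subset S(\py)$. So the chain rule gives
\eqref{log} for $F(y)$, as well as for $F(x)$ and $F(\xi)$, whenever
$|F^{(k)}(z)|\le C_k\langle z\rangle^{-k}$ for all $k\ge1$. This covers
$\log\pxi$, $\log\py$ and $\theta$. It also gives \eqref{log} for
$\omega\theta$, because $\theta$ is bounded for $|\xi|\le R$ by \eqref{mu},
and $\omega'=0$ elsewhere.
\end{proof}

The new unknown will be $Wu$, where $W=w(x,D)$. We only need a parametrix of
$W$. Fix an integer $N\ge1$ with
\begin{equation}\label{N}
\pxi^p\,w^{\pm1}\le Ch^{-N}.
\end{equation}
Let $V_0=(1/w)(x,D)$, so that $E=I-V_0W\in\Psi(h)$. The operators
$V=\sum_{k=0}^{2N-1}E^kV_0$ and $K=E^{2N}$ then satisfy
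\begin{equation}\label{param}
VW+K=I,\qquad V-V_0\in\Psi(h/w),\qquad K\in\Psi(h^{2N}).
\end{equation}

\section{The proof of Theorem \ref{main}}

Write $iP=\partial_t+A$, where
\[
A=ia_p(t,D)+ib(t,x,D),\qquad b=a_0+\dots+a_{p-1}\in SG^{p-1,0}.
\]
By \eqref{param},
\begin{equation}\label{conj}
WA=QW+[W,A]K,\qquad\text{where}\quad Q=A+[W,A]V.
\end{equation}
We bound $Q$ from below, deduce the energy estimate, and then solve
\eqref{CP}.

\begin{Lemma}\label{lower}
There is $C>0$ such that $\Re(Q(t)v,v)\ge-C\|v\|^2$ for all $v\in\cS$ and
$t\in[0,T]$.
\end{Lemma}

\begin{proof}
By Proposition \ref{calculus}, $[W,ia_p]$ has symbol
$-\partial_\xi a_p\,\partial_xw$ modulo $S(w\pxi^ph^2)$, and
$[W,ib]\in\Psi(w\pxi^{p-1}h)$. Hence, modulo $SG^{p-2,-1}$, the operator
$[W,A]V$ and its adjoint both have the real symbol
$-\partial_\xi a_p\,\partial_x\log w\in SG^{p-1,-1}$. Since $a_p(t,D)$ is
symmetric, $\Re A$ has symbol $-\Im b$ modulo $SG^{p-2,-1}$. By \eqref{incl},
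these errors and the symbols $\Im a_j$ with $j\le p-2$ all belong to
$S(\rho^{p-2})$. Therefore $\Re Q-q(t,x,D)\in\Psi(\rho^{p-2})$, with
\[
q=-\Im a_{p-1}-\partial_\xi a_p\,\partial_x\log w\in S(\rho^{p-1}).
\]
For $|\xi|\ge R$, we use \eqref{wder}, the bound
$|\partial_\xi a_p|\le C\pxi^{p-1}$, \eqref{M0} and \eqref{H2} to get
\[
q\ge(M-M_0)\,|\partial_\xi a_p|\,\px^{-1}-C\ge c\rho^{p-1}-C',\qquad c>0.
\]
For $|\xi|\le R$ both $q$ and $\rho$ are bounded, so the same inequality holds
with a larger $C'$. Now apply Lemma \ref{garding} with $\ell=p-1$.
\end{proof}

\begin{Prop}\label{apriori}
Every $u\in C^1([0,T];\cS)$ satisfies \eqref{E} with $f=Pu$ and $g=u(0)$.
\end{Prop}

\begin{proof}
Consider the energy $\cE(u)=\|Wu\|^2+\|u\|_{-N,-N}^2$. By \eqref{N} and
\eqref{wsize} we have $h^N\le Cw\le C'\pxi^{s_1}\px^{s_2}$, hence
\begin{equation}\label{up}
\cE(u)\le C\|u\|^2_{s_1,s_2}.
\end{equation}
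If $L\in\Psi(w)$, then $LV\in\Psi(1)$ and $LK\in\Psi(h^N)$, so
$Lu=LVWu+LKu$ satisfies $\|Lu\|^2\le C\cE(u)$. By \eqref{wsize} and \eqref{N}
we may take $L=\px^{s_2-\sigma}\pd^{s_1-\delta}$ and $L=\px^{-N}\pd^{-N}A$.
Moreover $[W,A]K\in\Psi(h^N)$ by \eqref{N}. Thus
\begin{equation}\label{down}
\|u\|^2_{s_1-\delta,s_2-\sigma}+\|Au\|^2_{-N,-N}+\|[W,A]Ku\|^2\le C\cE(u).
\end{equation}
The equation and \eqref{conj} give
\[
\partial_tu=if-Au,\qquad\partial_tWu=iWf-QWu-[W,A]Ku .
\]
By Lemma \ref{lower} and \eqref{down}, it follows that
\[
\frac{d}{dt}\cE(u)\le C\big(\cE(u)+\cE(f)\big).
\]
Gronwall's lemma, \eqref{up} and \eqref{down} yield \eqref{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Banach--Steinhaus theorem, an element of $C([0,T];\cS')$ is bounded in
some $H_{1-k,1-k}$. By the compact embedding it then belongs to
$C([0,T];H_{-k,-k})$. So we may work in the spaces $H_{s_1,s_2}$ throughout.

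\emph{Uniqueness.} Let $u\in C([0,T];H_{-k,-k})$ solve \eqref{CP} with zero
data. By the equation, $u\in C^1([0,T];H_{-k-p,-k})$. Approximate $u$ in this
space by elements of $C^1([0,T];\cS)$ and apply Proposition \ref{apriori} with
$(s_1,s_2)=(-k-2p,-k)$. In the limit we find $u=0$.

\emph{Existence for data in $\cS$.} Let $f\in C([0,T];\cS)$, $g\in\cS$ and
$k\in\N$. After the substitution $t\mapsto T-t$, the operator $-P^*$ has the
form \eqref{op} and satisfies \eqref{H1}--\eqref{H3}. Proposition
\ref{apriori} therefore gives, for some $\delta'$,
\[
\sup_{t}\|\phi(t)\|_{-k-\delta',-k}\le C\|P^*\phi\|_{L^2(0,T;H_{-k,-k})}
\]
for all $\phi\in C^1([0,T];\cS)$ with $\phi(T)=0$. By the Hahn--Banach theorem
there is $u\in L^2(0,T;H_{k,k})$ such that, for all these $\phi$,
\[
\int_0^T(u,P^*\phi)\,dt=\int_0^T(f,\phi)\,dt-i(g,\phi(0)).
\]
Thus $Pu=f$ in the sense of distributions. Hence
$\partial_tu\in L^2(0,T;H_{k-p,k})$, so $u\in C([0,T];H_{k-p,k})$, and an
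integration by parts gives $u(0)=g$. By uniqueness $u$ does not depend on $k$.
It therefore lies in $C([0,T];\cS)$, and by the equation in $C^1([0,T];\cS)$.
It satisfies \eqref{E} by Proposition \ref{apriori}. As $\delta$ does not
depend on $s_1$, this controls every seminorm of $u$ by seminorms of the data,
which proves well posedness in $\cS$.

\emph{General data.} Approximate $f$ in $C([0,T];H_{s_1,s_2})$ and $g$ in
$H_{s_1,s_2}$ by data in $\cS$. By \eqref{E}, the corresponding solutions
converge in $C([0,T];H_{s_1-\delta,s_2-\sigma})$. Their limit solves
\eqref{CP} and satisfies \eqref{E}. Since $s_1,s_2$ are arbitrary, this also
proves well posedness in $\cS'$.
\end{proof}

\begin{Rem}
The proof covers without change the weaker assumption, also considered in
\cite{AC}, that
\[
\Re a_j\in C([0,T];SG^{j,0}),\qquad \Im a_j\in C([0,T];SG^{j,-j/(p-1)})
\]
for $0\le j\le p-1$. Lemma \ref{lower} uses no decay of the real parts, and
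the assumption passes to $P^*$ because $a_j^*-\bar a_j\in SG^{j-1,-1}$.
\end{Rem}

\section{Optimality of the loss}

This section is not needed for Theorem \ref{main}. It shows that $M$ in
\eqref{delta} cannot be taken smaller than $M_0$, unless this leaves $\delta$
unchanged.

\begin{Prop}\label{sharp}
For $p\ge2$ and $M_0\ge0$, the operator
\[
P=D_t+\big(D_x+iM_0\px^{-1}\big)^p
\]
satisfies \eqref{H1}--\eqref{H3} and \eqref{M0}. Suppose that, for some real
numbers $s_1,s_2,\sigma,\delta$, the estimate \eqref{E} holds for all
solutions $u\in C^1([0,T];\cS)$ of $Pu=0$. Then
\[
\delta\ge(p-1)\big[(M_0-s_2)_++(M_0+s_2-\sigma)_+\big].
\]
\end{Prop}

\begin{proof}
Let $G(x)=(x+\px)^{M_0}$. Then $G'/G=M_0\px^{-1}$, so
$P=G(D_t+D_x^p)G^{-1}$. The coefficient of $D_x^j$ in $P$ belongs to
$SG^{0,j-p}$, and that of $D_x^{p-1}$ is $ipM_0\px^{-1}$. This proves the
first assertion.

Fix $0\ne\phi\in C_0^\infty(\R)$ and $t_0\in[0,T]$, and define
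\[
\hat v_n(t,\xi)=e^{-i(t-t_0)\xi^p}\phi(\xi-n),\qquad
x_n=x_n(t)=p(t-t_0)n^{p-1}.
\]
Then $u_n=Gv_n$ solves $Pu_n=0$. Let $r,s\in\R$ and $F=\px^sG$, so that
$F\asymp\px^{s\pm M_0}$ for $\pm x\ge0$. We claim that, for fixed $t$, the
function $z_n=\pd^rv_n(t)$ satisfies
\begin{equation}\label{packet}
\|Fz_n\|\asymp n^rF(x_n)\qquad\text{as }n\to\infty .
\end{equation}
If $t=t_0$, this holds because $n^{-r}e^{-inx}z_n$ converges in $\cS$ to the
inverse Fourier transform of $\phi$. Let $t\ne t_0$. Multiplication of $z_n$
by $x-x_n$ acts on the amplitude $\pxi^r\phi(\xi-n)$ as
$i\partial_\xi+p(t-t_0)(\xi^{p-1}-n^{p-1})$. Hence
\[
\|z_n\|\asymp n^r,\qquad\|(x-x_n)^kz_n\|\le C_kn^{r+k(p-2)} .
\]
On $I_n=\{|x-x_n|\le|x_n|/2\}$ we have $F\asymp F(x_n)$. Outside $I_n$ we have
$\px\le C|x-x_n|$, so for $k\ge j\ge0$
\[
\|\px^jz_n\|_{L^2(\R\setminus I_n)}\le C|x_n|^{j-k}\|(x-x_n)^kz_n\|
\le C'n^{r+j(p-1)-k}.
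\]
Since $k$ is arbitrary, this part is negligible, and \eqref{packet} follows.

By Proposition \ref{calculus}, $\px^s[\pd^r,G]\pd^{1-r}F^{-1}\in\Psi(1)$.
Thus $\|u_n(t)\|_{r,s}$ differs from $\|F\pd^rv_n(t)\|$ by at most
$C\|F\pd^{r-1}v_n(t)\|$. Using \eqref{packet} for $r$ and $r-1$, we get
$\|u_n(t)\|_{r,s}\asymp n^rF(x_n)$. So \eqref{E} implies, for large $n$,
\[
n^{-\delta}\langle x_n(t)\rangle^{s_2-\sigma}G(x_n(t))
\le C\langle x_n(0)\rangle^{s_2}G(x_n(0)).
\]
The four choices $(t,t_0)=(0,0)$, $(T,T)$, $(T,0)$, $(T,T/2)$ show that
\[
\frac{\delta}{p-1}\ge\max\{0,\ M_0-s_2,\ M_0+s_2-\sigma,\ 2M_0-\sigma\},
\]
and this maximum equals $(M_0-s_2)_++(M_0+s_2-\sigma)_+$.
\end{proof}

\end{document}
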